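\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\logep}{{|\log \e|}}
\newcommand{\Wdot}{\dot{W}^{-1,1}}
\newcommand{\ee}{e_\e^{\eta_\e}}
\newcommand{\Ee}{E_\e^{\eta_\e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of the IGP vortex motion law]
{A short proof of the Gross-Pitaevskii vortex motion law with critically-scaled inhomogeneities}
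\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurzke, Marzuola and Spirn derived the motion law for vortices of
$i\p_t u=\Delta u+\e^{-2}(p_\e^2-|u|^2)u$ when $p_\e^2-1=O(\logep^{-1})$.
We give a short proof of their theorem, under weaker assumptions on $p_\e$.
The Jacobian is tested against a linear function multiplied by the background
profile. This cancels the anisotropic stress in the vortex cores, so that no
equipartition theorem is needed. The excess energy is controlled by truncating
the stream function.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be bounded, smooth and simply connected. This paper concerns the inhomogeneous Gross-Pitaevskii (IGP) equation
\begin{equation}\label{e:igp}
\left\{\begin{array}{rl}
i\p_t u=\Delta u+\frac1{\e^2}(p_\e^2(x)-|u|^2)u & \text{ in }\Omega,\\
\p_\nu u=0 & \text{ on }\p\Omega,
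\end{array}\right.
\qquad p_\e^2=1+\frac{\rho_\e}{\logep},\quad p_\e>0,
\end{equation}
which models a superfluid or a condensate in a weak external potential. Its solutions may carry vortices, zeros around which the phase winds. A vortex has energy of order $\logep$, so an inhomogeneity of size $\logep^{-1}$ acts on it as strongly as the other vortices do. Kurzke, Marzuola and Spirn \cite[Theorem 1]{KMS} proved that, as $\e\to0$, the vortices follow a Hamiltonian system containing both forces.

Our aim is a simpler proof of that theorem. From Ginzburg-Landau theory we quote only two classical facts, Theorems~\ref{t:compact} and~\ref{t:core} below. Both are qualitative, time-independent statements about the energy with no inhomogeneity.

\subsection{Background potential}

We assume that, for some $\beta\in(0,1)$,
\begin{equation}\label{e:hyp}
\rho_\e\text{ is bounded in }C(\overline\Omega)\qquad\text{and}\qquad
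\rho_\e\to Q_0\text{ in }C^{2,\beta}_{loc}(\Omega).
\end{equation}
Throughout, $\e$ is small and constants $C$ do not depend on $\e$. The background profile $\eta_\e$ is the positive minimizer of $\int_\Omega\frac12|\nabla\eta|^2+\frac1{4\e^2}(p_\e^2-\eta^2)^2$, and it solves
\begin{equation}\label{e:eta}
\e^2\Delta\eta_\e=\eta_\e(\eta_\e^2-p_\e^2)\ \text{ in }\Omega,\qquad \p_\nu\eta_\e=0\ \text{ on }\p\Omega .
\end{equation}
The substitution $u=\eta_\e w$ of Lassoued-Mironescu \cite{LM} turns \eqref{e:igp} into
\begin{equation}\label{e:w}
i\eta_\e^2\p_t w=\dv(\eta_\e^2\nabla w)+\frac{\eta_\e^4}{\e^2}(1-|w|^2)w\ \text{ in }\Omega,\qquad \p_\nu w=0\ \text{ on }\p\Omega,
\end{equation}
whose energy is
\[
\Ee(w)=\int_\Omega \ee(w)\,dx,\qquad
\ee(w)=\frac{\eta_\e^2}2|\nabla w|^2+\frac{\eta_\e^4}{4\e^2}(1-|w|^2)^2 .
\]
We write $E^1_\e$ and $e^1_\e$ when $\eta_\e$ is replaced by $1$. By a \emph{solution} of \eqref{e:w} we mean a weak solution in $C([0,\infty);H^1(\Omega;\C))$ that conserves $\Ee$. This class contains the solutions obtained by the method of Brezis-Gallouet \cite{BG}, which are those considered in \cite{KMS}.

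\subsection{Conservation Laws}

Let $(b,c)=\operatorname{Re}(b\bar c)$ for $b,c\in\C$, let $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(\p_1^\perp,\p_2^\perp)=(-\p_2,\p_1)$, and sum over repeated indices $k,\ell\in\{1,2\}$. The supercurrent and the Jacobian are
\[
j(w)=(iw,\nabla w),\qquad J(w)=\det\nabla w=\tfrac12\curl j(w).
\]
Testing \eqref{e:w} with $ifw$, for real $f\in C^1(\overline\Omega\times[0,T])$, gives the mass balance
\begin{equation}\label{e:mass}
\frac d{dt}\int_\Omega f\eta_\e^2(|w|^2-1)=\int_\Omega\p_tf\,\eta_\e^2(|w|^2-1)-2\int_\Omega\eta_\e^2\nabla f\cdot j(w).
\end{equation}
The following form of the balance law for the Jacobian is the main tool of the paper.

\begin{lem}\label{l:identity}
Let $w$ solve \eqref{e:w}, and let $\varphi(x,t)$ be $C^1$ in $t$ with values in $C^2$ and supported in a fixed compact subset of $\Omega$. Write $\eta=\eta_\e$ and $P_{k\ell}=\p_k\p_\ell^\perp\eta-2\eta^{-1}\p_k\eta\,\p_\ell^\perp\eta$. Then
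\begin{equation}\label{e:identity}
\begin{split}
\frac d{dt}\int_\Omega\eta\varphi\,J(w)
&=\int_\Omega\eta\,\p_t\varphi\,J(w)+\int_\Omega\varphi\,P_{k\ell}\,(\p_kw,\p_\ell w)\\
&\quad+\int_\Omega\frac{2\nabla\varphi\cdot\nabla^\perp\eta}{\eta^2}\,\ee(w)
+\int_\Omega\eta\,\p_k\p_\ell^\perp\varphi\,(\p_kw,\p_\ell w).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
1. We recall the usual identity, found in \cite{JSm}. Equation \eqref{e:w} reads
\[
i\p_tw=\Delta w+h,\qquad h=2\eta^{-1}\nabla\eta\cdot\nabla w+\e^{-2}\eta^2(1-|w|^2)w .
\]
Let $\phi$ be a test function and $X=\nabla^\perp\phi$. For smooth $w$ we have $\p_tJ(w)=\curl(i\p_tw,\nabla w)$. Since $\dv X=0$, it follows that
\[
\int\phi\,\p_tJ(w)=-\int(\Delta w+h,X\cdot\nabla w)=\int\p_kX_\ell\,(\p_kw,\p_\ell w)-\int(h,X\cdot\nabla w).
\]
Mollifying $w$ and $h$ in $x$ extends the resulting formula for $\frac d{dt}\int\phi J(w)$ to $w\in C_tH^1$ and $h\in C_tL^2_{loc}$. We insert $h$ and integrate the potential term by parts:
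\begin{equation}\label{e:JS}
\begin{split}
\frac d{dt}\int\phi J(w)&=\int\p_t\phi\,J(w)+\int\Big(\p_kX_\ell-\frac{2\p_k\eta}{\eta}X_\ell\Big)(\p_kw,\p_\ell w)\\
&\quad-\int X\cdot\nabla\eta^2\,\frac{(1-|w|^2)^2}{4\e^2}.
\end{split}
\end{equation}

2. Now take $\phi=\eta\varphi$, so that $X=\eta\nabla^\perp\varphi+\varphi\nabla^\perp\eta$. Then
\[
\p_kX_\ell-\frac{2\p_k\eta}\eta X_\ell=\eta\,\p_k\p_\ell^\perp\varphi+\varphi P_{k\ell}
+\big(\p_k\varphi\,\p_\ell^\perp\eta-\p_k\eta\,\p_\ell^\perp\varphi\big).
\]
Any $a,b\in\R^2$ satisfy $a_kb^\perp_\ell-b_ka^\perp_\ell=(a\cdot b^\perp)\delta_{k\ell}$, so the last bracket equals $(\nabla\varphi\cdot\nabla^\perp\eta)\delta_{k\ell}$. Also $-X\cdot\nabla\eta^2=2\eta^2\,\nabla\varphi\cdot\nabla^\perp\eta$. These two contributions to \eqref{e:JS} add up to the third term of \eqref{e:identity}.
\end{proof}

To see what is gained, suppose that $\phi$ is linear near a vortex. The term containing $\p_k\eta$ in \eqref{e:JS} is then of order one, and to evaluate it one must know how the core energy is divided among the components $(\p_kw,\p_\ell w)$. This is the equipartition problem. In \eqref{e:identity}, with $\varphi$ linear near the vortex, these components enter in the core only with the factor $\varphi$, and we can choose $\varphi$ to vanish at the predicted vortex position. The force of the background is carried by the scalar energy density alone.

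\subsection{Weak Topology}

A \emph{configuration} is an $n$-tuple $\alpha$ of distinct points of $\Omega$. The degrees $d_1,\dots,d_n\in\{\pm1\}$ are fixed once and for all. We put
\begin{gather*}
\mu_\alpha=\pi\sum_{j=1}^nd_j\delta_{\alpha_j},\qquad
\Omega_s(\alpha)=\Omega\setminus\bigcup_{j}B_s(\alpha_j),\\
r_\alpha=\tfrac18\min\Big\{\min_{i\ne j}|\alpha_i-\alpha_j|,\ \min_j\dist(\alpha_j,\p\Omega)\Big\}.
\end{gather*}
Measures are compared in the flat norm
\[
\|\mu\|_{\Wdot(\Omega)}=\sup\Big\{\int\phi\,d\mu:\ \phi\in W^{1,\infty}_0(\Omega),\ \|\nabla\phi\|_{L^\infty}\le1\Big\},
\]
where $W_0^{1,\infty}$ consists of the Lipschitz functions that vanish on the boundary. We omit the domain when it is $\Omega$. The first quoted result is the compactness theorem of Jerrard-Soner \cite[Theorem 3.1]{JSo}; see also \cite{AP}.

\begin{known}\label{t:compact}
Let $\e\to0$ along a sequence, and let $w_\e\in H^1(\Omega;\C)$ satisfy $\limsup E^1_\e(w_\e)/\logep\le\pi n$. Then a subsequence of $J(w_\e)$ converges in $\Wdot$ to $\pi\sum_in_i\delta_{x_i}$, where the $x_i\in\Omega$ are distinct and the $n_i$ are nonzero integers with $\sum_i|n_i|\le n$.
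\end{known}

\subsection{Energy Expansion}

Let $G(x,y)=\log|x-y|+F(x,y)$ be the Green function, with $\Delta_xG=2\pi\delta_y$ and $G=0$ for $x\in\p\Omega$. The function $F$ is smooth and symmetric. For a configuration $\alpha$ define
\[
\psi_\alpha=\sum_jd_jG(\cdot,\alpha_j),\qquad v_\alpha=\nabla^\perp\psi_\alpha,\qquad
R_j(x)=\psi_\alpha(x)-d_j\log|x-\alpha_j| .
\]
Thus $v_\alpha$ is the current of the canonical harmonic map, $\psi_\alpha$ is its stream function, and $R_j$ is smooth near $\alpha_j$. For $\phi\in W^{1,\infty}_0(\Omega)$ and $w\in H^1$, integration by parts gives
\begin{equation}\label{e:parts}
\int_\Omega\nabla^\perp\phi\cdot j(w)=-2\int_\Omega\phi\,J(w),\qquad
\int_\Omega\nabla^\perp\phi\cdot v_\alpha=-2\int_\Omega\phi\,d\mu_\alpha .
\end{equation}
The renormalized energy of Bethuel-Brezis-H\'elein \cite{BBH}, in its Neumann form \cite{JSp2}, is
\begin{equation}\label{e:W}
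W(\alpha)=-\pi\sum_jd_jR_j(\alpha_j)=-\pi\sum_{i\ne j}d_id_jG(\alpha_i,\alpha_j)-\pi\sum_jF(\alpha_j,\alpha_j).
\end{equation}
By the symmetry of $G$ and $F$,
\begin{equation}\label{e:gradW}
\nabla_{\alpha_j}W(\alpha)=-2\pi d_j\nabla R_j(\alpha_j).
\end{equation}
The core energy is the constant of \cite[Lemma IX.1]{BBH},
\[
\gamma_0=\lim_{\e\to0}\Big(\min\Big\{\int_{B_1}e^1_\e(w):\ w(x)=x\text{ on }\p B_1\Big\}-\pi\logep\Big).
\]
As in \cite{KMS}, the Hamiltonian, the expected energy and the excess energy are
\begin{gather*}
H_0(\alpha)=W(\alpha)+\pi\sum_jQ_0(\alpha_j),\qquad
H_\e(\alpha)=n(\pi\logep+\gamma_0)+H_0(\alpha),\\
D_\e(w,\alpha)=\Ee(w)-H_\e(\alpha).
\end{gather*}
The second quoted result is the lower bound for a single vortex in a disc. It goes back to \cite{CJ,LX}, and a short proof is in \cite{AP}. It also follows from Theorem~1.3 and Lemma~6.8 of \cite{JSp1}, which is the quantitative form used in \cite{KMS}.

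\begin{known}\label{t:core}
Let $B=B_s(b)$ and $d=\pm1$, and let $\e\to0$ along a sequence. If $w_\e\in H^1(B;\C)$ and $J(w_\e)\to\pi d\,\delta_b$ in $\Wdot(B)$, then
\[
\liminf_{\e\to0}\Big(\int_Be^1_\e(w_\e)-\pi\log\frac s\e\Big)\ge\gamma_0 .
\]
\end{known}

\subsection{Discussion}

For $p_\e\equiv1$ the motion law is due to Colliander-Jerrard \cite{CJ} and Lin-Xin \cite{LX}, and it was made quantitative by Jerrard-Spirn \cite{JSp2}. Del Pino-Juneman-Musso \cite{dPJM} have since constructed solutions of the homogeneous equation with precise asymptotics. Jerrard-Smets \cite{JSm} treated inhomogeneities of order one by approximating the current across the cores, and Duerinckx-Serfaty \cite{DS} studied mean-field limits with pinning.

For a fixed number of vortices in the critical regime, the only proof we know is that of \cite{KMS}. Besides a quantitative form of Theorem~\ref{t:core}, it uses the refined Jacobian localization and several further estimates of \cite{JSp2}, the quantitative equipartition theorem of \cite{KS}, an $O(1)$ bound on the potential energy, $L^p$ bounds on the current, a preliminary construction of Lipschitz vortex paths, and $H^k$ estimates for $\eta_\e$ up to the boundary. None of these is used here.

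We keep the scheme of \cite{CJ}: test the Jacobian with locally linear functions, bound the excess energy by the displacement of the vortices, and apply Gronwall's inequality. The comparison with the ODE at fixed $\e$ follows \cite{JSp2,JSm}. The Hodge decomposition of the cross term and the freezing of the weight in a core both appear in \cite{KMS} and in the works on which it builds.

The simplification comes mainly from Lemma~\ref{l:identity} and from the truncation proof of Proposition~\ref{p:excess}, and both have antecedents. The multiplier $\eta_\e$ is the Liouville substitution for the operator $\dv(\eta_\e^{-2}\nabla)$, familiar from the Green function of the lake equations \cite{DVS}. We have not seen it used to avoid equipartition. Truncated potentials are a standard device for Coulomb gases \cite{PS}, and $|\nabla w-ivw|^2$ is the modulated energy density of Serfaty \cite{S}.

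\subsection{Results}

Let $\alpha(t)$ solve
\begin{equation}\label{e:ODE}
\pi d_j\dot\alpha_j=\nabla^\perp_{\alpha_j}H_0(\alpha),\qquad\alpha(0)=\alpha^0,
\end{equation}
and let $T_{col}\in(0,\infty]$ be the supremum of the times up to which $r_{\alpha(t)}$ stays positive. The Hamiltonian $H_0$ is $C^2$ and is constant along $\alpha(t)$.

\begin{thm}\label{t:main}
Assume \eqref{e:hyp}, and let $\alpha^0$ be a configuration. Let $w_\e$ be solutions of \eqref{e:w} whose initial data $w^0_\e$ satisfy
\begin{equation}\label{e:prepared}
\|J(w_\e^0)-\mu_{\alpha^0}\|_{\Wdot}\to0\qquad\text{and}\qquad D_\e(w_\e^0,\alpha^0)\to0 .
\end{equation}
Then, for every $T<T_{col}$,
\[
\sup_{0\le t\le T}\Big\|J(w_\e(t))-\pi\sum_jd_j\delta_{\alpha_j(t)}\Big\|_{\Wdot}\to0\qquad\text{as }\e\to0 .
\]
The same holds for the Jacobian of the solution $u_\e=\eta_\e w_\e$ of \eqref{e:igp}.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1]{KMS}. It is assumed there that $\rho_\e\to\rho_0$ in $H^k(\Omega)$ with $k\ge4$, which gives \eqref{e:hyp} with $Q_0=\rho_0$ by the Sobolev embedding. The two further assumptions made there, that $\nabla\rho_\e$ has compact support and that $\e^2\rho_\e\to0$ in $H^{k+1}$, are not needed.
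\end{rem}

\begin{rem}
Two signs should be noted when comparing with the arXiv text of \cite{KMS}. First, the convention printed beside its ODE is $\nabla^\perp=(\p_2,-\p_1)$, while its Jacobian identity, like \cite{JSm}, uses $(-\p_2,\p_1)$. The latter is the correct one for \eqref{e:igp}. Indeed, by \eqref{e:mass} the fluid velocity is $-2j(w)$, and by \eqref{e:gradW} the law \eqref{e:ODE} reads $\dot\alpha_j=-2\nabla^\perp R_j(\alpha_j)+d_j\nabla^\perp Q_0(\alpha_j)$. The opposite convention corresponds to replacing $i$ by $-i$. Second, the sign of the boundary term in \eqref{e:W} is the one dictated by the variational definition of $W$ in \cite{KMS}: a vortex at the center of a disc of radius $s$ has $W=\pi\log s$.
\end{rem}

\subsection{Properties of $\eta_\e$}

The next proposition is all that we need to know about the background. It is proved in Appendix~\ref{s:eta} by the maximum principle.

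\begin{prop}\label{p:eta}
Assume \eqref{e:hyp}. Then $\|\eta_\e-1\|_{L^\infty(\Omega)}\le C/\logep$, and for every compact $K\subset\Omega$,
\[
2\logep(\eta_\e-1)\to Q_0\ \text{ in }C^1(K),\qquad\|\nabla^2\eta_\e\|_{L^\infty(K)}\le C_K/\logep .
\]
In particular $\logep(\eta_\e^2-1)\to Q_0$ uniformly on $K$.
\end{prop}

It follows that every $w$ with $\Ee(w)\le\pi n\logep+C$ satisfies
\begin{equation}\label{e:basic}
\begin{gathered}
E^1_\e(w)\le\pi n\logep+C,\qquad \big\||w|^2-1\big\|_{L^2}\le C\e\logep^{1/2},\\
\|(\eta_\e-1)j(w)\|_{L^1}\le C\logep^{-1}\|w\|_{L^2}\|\nabla w\|_{L^2}\le C\logep^{-1/2}.
\end{gathered}
\end{equation}

\section{Excess Energy Control}

In this section we show that the excess energy controls the distance from $\nabla w$ to $iv_bw$ away from the vortices $b_j$. For $p_\e\equiv1$, estimates of this kind originate in \cite{CJ}. We cut out the cores along level lines of the stream function instead of circles. No boundary terms then appear, and the cross term is an integral of the Jacobian.

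\begin{prop}\label{p:excess}
Let $b$ be a configuration and let $\e\to0$ along a sequence. Suppose that $J(w_\e)\to\mu_b$ in $\Wdot$ and $\limsup D_\e(w_\e,b)\le D<\infty$. Then
\begin{equation}\label{e:conc}
\Big\|\frac{\ee(w_\e)}{\logep}-\pi\sum_j\delta_{b_j}\Big\|_{\Wdot}\to0,
\end{equation}
and for every $s>0$,
\begin{equation}\label{e:excess}
\limsup_{\e\to0}\frac12\int_{\Omega_s(b)}|\nabla w_\e-iv_bw_\e|^2\le D .
\end{equation}
\end{prop}

\begin{proof}
1. Fix $\sigma\le r_b$ and let $\lambda=\inf_{B_\sigma(b_j)}\eta_\e^2$. On this ball $\ee(w_\e)\ge\lambda\,e^1_{\e/\sqrt\lambda}(w_\e)$, and $\logep(\lambda-1)\to\inf_{B_\sigma(b_j)}Q_0$ by Proposition~\ref{p:eta}. Theorem~\ref{t:core}, with parameter $\e/\sqrt\lambda$, gives
\begin{equation}\label{e:ball}
\int_{B_\sigma(b_j)}\ee(w_\e)\ge\pi\logep+\pi\log\sigma+\gamma_0+\pi\inf_{B_\sigma(b_j)}Q_0-o(1).
\end{equation}
The measure $\ee(w_\e)/\logep$ has total mass at most $\pi n+o(1)$. By \eqref{e:ball} it therefore has mass $\pi+o(1)$ in each $B_\sigma(b_j)$ and mass $o(1)$ elsewhere. So the norm in \eqref{e:conc} is at most $\pi n\sigma+o(1)$. Since $\sigma$ is arbitrary, \eqref{e:conc} follows.

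2. Fix $s,\kappa>0$, and let the $R_j$ be those of the configuration $b$. For $M>0$ define a set $U$ and radii $\sigma_j$ by
\[
U=\{x\in\Omega:|\psi_b(x)|<M\},\qquad\log\sigma_j=-M-\kappa-d_jR_j(b_j).
\]
Fix $M$ so large that $\Omega_s(b)\subset U$, that $\sigma_j\le r_b$, and that $R_j$ and $Q_0$ oscillate by at most $\kappa$ on $B_{\sigma_j}(b_j)$. On this ball
\[
-d_j\psi_b(x)=-\log|x-b_j|-d_jR_j(x)>M,
\]
so the ball does not meet $U$. By \eqref{e:W} we have $\pi\sum_j\log\sigma_j=W(b)-\pi n(M+\kappa)$. Summing \eqref{e:ball} over $j$, we find that the balls $B_{\sigma_j}(b_j)$ contain energy at least $H_\e(b)-\pi nM-2\pi n\kappa-o(1)$. We subtract this from $\Ee(w_\e)\le H_\e(b)+D+o(1)$ and use that $\eta_\e\to1$ uniformly, obtaining
\begin{equation}\label{e:outside}
\limsup_{\e\to0}\frac12\int_U|\nabla w_\e|^2\le D+\pi nM+2\pi n\kappa .
\end{equation}

3. The truncation $\phi=\max\{-M,\min\{\psi_b,M\}\}$ belongs to $W^{1,\infty}_0(\Omega)$. It satisfies $\phi(b_j)=-d_jM$ and $\nabla^\perp\phi=v_b\mathbf 1_U$ almost everywhere. Hence \eqref{e:parts} gives
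\[
\int_U|v_b|^2=-2\int\phi\,d\mu_b=2\pi nM,\qquad
\int_Uv_b\cdot j(w_\e)=-2\int\phi\,J(w_\e)\to2\pi nM .
\]
The field $v_b$ is bounded on $U$, and $|w_\e|^2\to1$ in $L^2$ by \eqref{e:basic}. Therefore
\begin{align*}
\frac12\int_U|\nabla w_\e-iv_bw_\e|^2
&=\frac12\int_U|\nabla w_\e|^2-\int_Uv_b\cdot j(w_\e)+\frac12\int_U|w_\e|^2|v_b|^2\\
&=\frac12\int_U|\nabla w_\e|^2-\pi nM+o(1).
\end{align*}
By \eqref{e:outside}, the left side of \eqref{e:excess} is at most $D+2\pi n\kappa$. Let $\kappa\to0$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

We first bound all error terms by $2n$ moments of the Jacobian about the points $\alpha_j(t)$. We then prove a Gronwall inequality for these moments.

Fix $T<T_{col}$ and let $r=\min_{[0,T]}r_{\alpha(t)}>0$. From now on, constants may depend on $T$ and the path $\alpha$, but not on $t$. By \eqref{e:prepared} and conservation of energy, \eqref{e:basic} holds for $w_\e(t)$ at all times.

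\subsection{Locating the Vortices}

Choose $\chi\in C_c^\infty(B_{2r}(0))$ with $\chi=1$ on $B_r(0)$, and let $\be_1,\be_2$ be the standard basis of $\R^2$. For $1\le j\le n$ and $q=1,2$ set
\begin{gather*}
\varphi_{jq}(x,t)=\be_q\cdot(x-\alpha_j(t))\,\chi(x-\alpha_j(t)),\\
m_{jq}(t)=\int_\Omega\eta_\e\varphi_{jq}\,J(w_\e(t)),\qquad m_\e(t)=\sum_{j,q}|m_{jq}(t)| .
\end{gather*}
Each $\varphi_{jq}$ vanishes at all the points $\alpha_i(t)$. In particular $m_\e(0)\to0$ by \eqref{e:prepared} and Proposition~\ref{p:eta}.

The function $z_\e(t)=\|J(w_\e(t))-\mu_{\alpha(t)}\|_{\Wdot}$ is continuous, because $t\mapsto J(w_\e(t))$ is continuous into $L^1$. Also $z_\e(0)\to0$. Let $T_\e$ be the largest time in $[0,T]$ such that $z_\e\le\pi r/2$ on $[0,T_\e]$. The errors that we need to control are collected in
\[
\mathcal R_\e(t)=z_\e(t)+\Big\|\frac{\ee(w_\e)}{\logep}-\pi\sum_j\delta_{\alpha_j}\Big\|_{\Wdot}
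+\int_{\Omega_r(\alpha)}|\nabla w_\e-iv_\alpha w_\e|^2,
\]
where $w_\e$ and $\alpha$ are evaluated at time $t$.

\begin{prop}\label{p:moments}
There is a constant $C$ such that $\mathcal R_\e(t)\le Cm_\e(t)+o(1)$, where $o(1)\to0$ as $\e\to0$ uniformly for $t\in[0,T_\e]$.
\end{prop}

\begin{proof}
Take any sequence $\e\to0$ and any times $t_\e\in[0,T_\e]$. It suffices to prove the inequality at $t_\e$ along a subsequence, with $C$ independent of the sequence. We abbreviate $w_\e=w_\e(t_\e)$, and we may assume that $t_\e\to t$. Let $a=\alpha(t)$.

1. By \eqref{e:basic} and Theorem~\ref{t:compact}, we may assume that $J(w_\e)\to\pi\sum_in_i\delta_{x_i}$ with $\sum_i|n_i|\le n$. This limit lies within $\pi r/2$ of $\mu_a$ in the flat norm. Testing with $d_j(r-|x-a_j|)_+$ gives
\[
\sum_id_jn_i\,(r-|x_i-a_j|)_+\ge r/2\qquad\text{for each }j .
\]
So each of the $n$ disjoint balls $B_r(a_j)$ contains a point $x_i$ with $d_jn_i\ge1$. Since $\sum_i|n_i|\le n$, there are no other points, and $n_i=d_j$ for the point in $B_r(a_j)$. Call this point $b_j$. Then $J(w_\e)\to\mu_b$, and the last display gives $|b_j-a_j|\le r/2$.

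Put $\delta=\sum_j|b_j-a_j|\le nr/2$. The functions $\eta_\e\varphi_{jq}$ are uniformly Lipschitz, so $m_{jq}(t_\e)\to\pi d_j\,\be_q\cdot(b_j-a_j)$. Hence
\begin{equation}\label{e:delta}
\pi\delta\le m_\e(t_\e)+o(1).
\end{equation}

2. Both $\Ee$ and $H_0$ are conserved, and $H_0$ is uniformly Lipschitz on the configurations whose points lie within $r/2$ of those of some $\alpha(t)$. Thus
\[
D_\e(w_\e,b)=D_\e(w^0_\e,\alpha^0)+H_0(a)-H_0(b)\le C\delta+o(1),
\]
and Proposition~\ref{p:excess} applies with $D=C\delta$. By the convergence $J(w_\e)\to\mu_b$ and by \eqref{e:conc}, each of the first two terms of $\mathcal R_\e(t_\e)$ is at most $\pi\delta+o(1)$. For small $\e$ the set $\Omega_r(\alpha(t_\e))$ is contained in $\Omega_{r/4}(b)$, and on it $|v_{\alpha(t_\e)}-v_b|\le C\delta+o(1)$. By \eqref{e:excess} the third term is therefore at most $C\delta+C\delta^2+o(1)$. As $\delta$ is bounded, \eqref{e:delta} finishes the proof.
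\end{proof}

\subsection{Vortex Dynamics}

We need the classical formula for the force exerted by the current $v_\alpha$ on a vortex \cite{BBH,CJ,LX}, and we include its proof.

\begin{lem}\label{l:force}
Let $r\le r_\alpha$, and let $\varphi\in C_c^\infty(B_{2r}(\alpha_j))$ have constant gradient $\be$ on $B_r(\alpha_j)$. Then $v=v_\alpha$ satisfies
\[
\int_\Omega\p_k\p_\ell^\perp\varphi\;v_kv_\ell=\be\cdot\nabla^\perp_{\alpha_j}W(\alpha).
\]
\end{lem}

\begin{proof}
Let $X=\nabla^\perp\varphi$. Away from the vortices $\dv v=\curl v=\dv X=0$, so the integrand is the divergence of $V=(X\cdot v)v-\frac12|v|^2X$. The integral thus equals $-\int_{\p B_s(\alpha_j)}V\cdot\nu$ for every $s<r$, where $\nu=(x-\alpha_j)/s$. On this circle $X=\be^\perp$ and $v=d_j\nu^\perp/s+v_0+O(s)$, with $v_0=\nabla^\perp R_j(\alpha_j)$. Hence
\[
V\cdot\nu=\frac{\be\cdot\nu^\perp}{2s^2}+\frac{d_j}s\Big[(\be\cdot\nu)(v_0\cdot\nu)+(\be\cdot\nu^\perp)(v_0\cdot\nu^\perp)\Big]+O(1).
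\]
The first term has mean zero, and the bracket equals $\be\cdot v_0$. Letting $s\to0$, we get the value $-2\pi d_j\,\be\cdot v_0$. This is the claim, by \eqref{e:gradW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We write $A\approx B$ if $|A-B|\le Cm_\e(t)+o(1)$ uniformly for $t\in[0,T_\e]$. Proposition~\ref{p:moments} shows that
\begin{equation}\label{e:eval}
\int\phi\,J(w_\e)\approx\pi\sum_id_i\phi(\alpha_i),\qquad
\int\phi\,\frac{\ee(w_\e)}{\logep}\approx\pi\sum_i\phi(\alpha_i)
\end{equation}
whenever $\phi\in W^{1,\infty}_0(\Omega)$ has a Lipschitz constant bounded independently of $\e$ and $t$.

Fix $j$ and $q$, and abbreviate $\varphi=\varphi_{jq}$, $\be=\be_q$, $w=w_\e$, $\eta=\eta_\e$ and $v=v_{\alpha(t)}$. The support of $\varphi$ stays in a compact subset of $\Omega$, on which Proposition~\ref{p:eta} applies. By Lemma~\ref{l:identity},
\[
\dot m_{jq}=\mathcal A+\mathcal B+\mathcal C+\mathcal D,
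\]
where the four terms are those of \eqref{e:identity}, in order.

1. We begin with the three terms that involve the core. Since $\p_t\varphi=-\be\cdot\dot\alpha_j$ near $\alpha_j$, \eqref{e:eval} gives
\[
\mathcal A\approx-\pi d_j\,\be\cdot\dot\alpha_j .
\]
Since $|P_{k\ell}|\le C/\logep$ and $|\varphi|$ is a Lipschitz function vanishing at every $\alpha_i$,
\[
|\mathcal B|\le C\int|\varphi|\,\frac{\ee(w)}{\logep}\approx0 .
\]
Since $2\logep\,\eta^{-2}\nabla\eta\to\nabla Q_0$ uniformly on the support of $\varphi$, and $\nabla Q_0$ is Lipschitz there,
\[
\mathcal C\approx\int\nabla\varphi\cdot\nabla^\perp Q_0\,\frac{\ee(w)}{\logep}\approx\pi\,\be\cdot\nabla^\perp Q_0(\alpha_j).
\]

2. We turn to $\mathcal D$. Let $S$ be the symmetric part of the matrix $(\p_k\p^\perp_\ell\varphi)$. It is supported in the annulus $r\le|x-\alpha_j|\le2r$, which lies in $\Omega_r(\alpha)$. So $Y=2Sv$ is a smooth, compactly supported vector field. It is $C^1$ in $t$ and does not depend on $\e$. With $Z=\nabla w-ivw$ we have the pointwise identity
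\[
S_{k\ell}(\p_kw,\p_\ell w)=S_{k\ell}(Z_k,Z_\ell)+Y\cdot j(w)-\tfrac12|w|^2\,Y\cdot v .
\]
We multiply by $\eta$ and integrate. The term quadratic in $Z$ is at most $C\mathcal R_\e\approx0$. In the other two terms, \eqref{e:basic} and Proposition~\ref{p:eta} allow us to replace $\eta$ and $|w|^2$ by $1$. Thus
\[
\mathcal D\approx\int Y\cdot j(w)-\frac12\int Y\cdot v .
\]

Let $g$ solve $\Delta g=\curl Y$ with $g=0$ on $\p\Omega$. As $\Omega$ is simply connected, $Y=\nabla^\perp g+\nabla f$ for a unique $f$ of mean zero. Both $f$ and $g$ are independent of $\e$ and are $C^1$ in $t$ with values in $C^2(\overline\Omega)$. We have $\int\nabla f\cdot v=0$, because $v=\nabla^\perp\psi_\alpha$ and $\psi_\alpha\in W^{1,1}_0(\Omega)$. By \eqref{e:parts} and \eqref{e:eval},
\[
\int\nabla^\perp g\cdot j(w)=-2\int g\,J(w)\approx-2\int g\,d\mu_\alpha=\int\nabla^\perp g\cdot v=\int Y\cdot v .
\]
Therefore $\mathcal D\approx\frac12\int Y\cdot v+\int\nabla f\cdot j(w)$. Lemma~\ref{l:force} evaluates the first integral, and \eqref{e:basic} lets us insert $\eta^2$ in the second:
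\[
\mathcal D\approx\be\cdot\nabla^\perp_{\alpha_j}W(\alpha)+\int\eta^2\nabla f\cdot j(w).
\]

3. We add the four terms. Those containing $\be$ sum to $\be\cdot(\nabla^\perp_{\alpha_j}H_0-\pi d_j\dot\alpha_j)$, which vanishes by \eqref{e:ODE}. This leaves
\[
\dot m_{jq}\approx\int\eta^2\nabla f\cdot j(w).
\]
By the mass balance \eqref{e:mass} and by \eqref{e:basic}, the integral of the right side over any interval $[0,t]\subset[0,T]$ is $O(\e\logep^{1/2})$. We integrate in time, sum over $j$ and $q$, and recall that $m_\e(0)\to0$. The result is
\[
m_\e(t)\le C\int_0^tm_\e(s)\,ds+o(1)\qquad\text{uniformly for }t\in[0,T_\e].
\]
Gronwall's inequality gives $\sup_{[0,T_\e]}m_\e\to0$, and Proposition~\ref{p:moments} gives $\sup_{[0,T_\e]}z_\e\to0$. For small $\e$ we then have $z_\e(T_\e)<\pi r/2$, which forces $T_\e=T$ by continuity. This proves the statement for $w_\e$.

Finally, $j(u_\e)=\eta^2j(w)$. By \eqref{e:parts} and \eqref{e:basic},
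\[
\|J(u_\e)-J(w)\|_{\Wdot}\le\tfrac12\|(\eta^2-1)j(w)\|_{L^1}\le C\logep^{-1/2},
\]
which proves the statement for $u_\e$.
\end{proof}

\appendix

\section{Estimates on $\eta_\e$}\label{s:eta}

\begin{proof}[Proof of Proposition~\ref{p:eta}]
We drop the index $\e$ from $\eta$ and $p$. By \eqref{e:hyp}, $\|p-1\|_{L^\infty}\le C/\logep$ and $2\logep(p-1)\to Q_0$ in $C^{2,\beta}_{loc}$. It therefore suffices to show that $h=\logep(\eta-p)$ is bounded on $\Omega$, and that on compact subsets
\begin{equation}\label{e:h}
|h|\le C\e^2,\qquad|\nabla h|\le C\e,\qquad|\nabla^2h|\le C .
\end{equation}

1. Let $k=\max p$. Testing \eqref{e:eta} with $(\eta-k)_+$ gives
\[
\e^2\int|\nabla(\eta-k)_+|^2=\int\eta(p^2-\eta^2)(\eta-k)_+ .
\]
The integrand on the right is negative wherever $\eta>k$, so $\eta\le\max p$. Since $\eta>0$, testing with $(\min p-\eta)_+$ shows in the same way that $\eta\ge\min p$. Thus $h$ is bounded, and
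\begin{equation}\label{e:heq}
\e^2\Delta h=c\,h-\e^2\logep\,\Delta p,\qquad c=\eta(\eta+p)\in[1,3].
\end{equation}

2. Let $x_0$ range over a compact subset of $\Omega$, and fix $s>0$ less than its distance to $\p\Omega$. With $N=\|h\|_{L^\infty}/s^2$, the function $h-N|x-x_0|^2$ is nonpositive on $\p B_s(x_0)$. If $h(x_0)>0$, this function attains its maximum over the ball at an interior point $x_1$. There $h(x_1)\ge h(x_0)$ and $\Delta h(x_1)\le4N$, so \eqref{e:heq} gives
\[
h(x_0)\le h(x_1)\le\e^2\big(4N+\logep\,|\Delta p(x_1)|\big)\le C\e^2 .
\]
The same argument applies to $-h$. This proves the first bound in \eqref{e:h}.

3. By Step 2, $\tilde h(y)=\e^{-2}h(x_0+\e y)$ is bounded on $B_2(0)$. It solves
\[
\Delta_y\tilde h=c\,\tilde h-\logep\,\Delta p,
\]
where $c$ and $\Delta p$ are evaluated at $x_0+\e y$. The right side is bounded, so the interior gradient estimate \cite{GT} bounds $\tilde h$ in $C^1(B_{3/2})$. Since $\eta=p+\e^2\tilde h/\logep$, the right side is then bounded in $C^{0,\beta}(B_{3/2})$, and the interior Schauder estimate \cite{GT} bounds $\tilde h$ in $C^2(B_1)$. Scaling back gives the other two bounds in \eqref{e:h}.
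\end{proof}

\end{document}
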